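\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{cor*}{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\M{\widetilde M}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\eps{\varepsilon}
\newcommand\orb{\mathcal O}
\newcommand\fs{\mathcal F^s}
\newcommand\fu{\mathcal F^u}
\newcommand\leafs{\mathcal L^s}
\newcommand\univ{S^1_{\mathrm{univ}}}
\newcommand\cyc[1]{\langle #1\rangle}

\title[When are homotopic closed orbits isotopic?]{Knot theory of pseudo-Anosov flows: when are homotopic closed orbits isotopic?}
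\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when two periodic orbits of a pseudo-Anosov flow on a closed $3$-manifold are isotopic knots. If one of the invariant foliations is transversely orientable, then freely homotopic orbits are always ambient isotopic. In general there is a single obstruction, which is visible in the orbit space. It occurs for every skewed $\R$-covered Anosov flow whose foliations are not transversely orientable. For such a flow on a hyperbolic manifold, there are free homotopy classes of orbits containing infinitely many knot types.
\end{abstract}

\maketitle

\section{Introduction}

A periodic orbit of a flow on a $3$-manifold is a knot, and one can ask whether its free homotopy class determines its knot type among the periodic orbits. For Anosov and pseudo-Anosov flows there are often many orbits to compare. Fenley \cite{Fe94} found Anosov flows on hyperbolic manifolds with infinitely many orbits in a single free homotopy class. Homotopic orbits also govern the branching of the foliations of flows that are not $\R$-covered \cite{Fe98}.

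In answer to a question of Foulon, Barthelm\'e and Fenley \cite{BF} proved that freely homotopic periodic orbits are isotopic when the flow is Anosov, skewed $\R$-covered, and has a transversely orientable stable foliation. Their isotopy is built from the universal circle of that foliation, and they point out a difficulty with dropping orientability. As far as we know, the question has remained open beyond this class of flows. Here we answer it for all pseudo-Anosov flows, Anosov flows included, with no assumption of transitivity or orientability.

We give each periodic orbit one of its two orientations, not necessarily that of the flow. Two knots are \emph{isotopic} if they are joined by a continuous family of embeddings of the circle, as in \cite{BF}. They are \emph{ambient isotopic} if an isotopy of the manifold $M$ carries one to the other. Lifts of two periodic orbits to the universal cover are \emph{coherent} if going once around either orbit gives the same deck transformation. Thus coherent lifts exist exactly when the orbits are freely homotopic. By a theorem of Fenley, coherent lifts are joined in the orbit space by a unique chain of lozenges. We call a lozenge $L$ \emph{clasped} if, for some corner $x$ of $L$ and some $h\in\pi_1(M)$,
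\[
 hx\in L\qquad\text{and}\qquad x\in hL .
\]

\begin{thmintro}\label{thm:A}
Let $\alpha$ and $\beta$ be oriented periodic orbits of a pseudo-Anosov flow on a closed $3$-manifold. The following are equivalent:
\begin{enumerate}[(i)]
\item $\alpha$ and $\beta$ are ambient isotopic;
\item $\alpha$ and $\beta$ are isotopic;
\item $\alpha$ and $\beta$ have coherent lifts such that no lozenge of the chain joining them is clasped.
\end{enumerate}
\end{thmintro}

An element $h$ that clasps a lozenge reverses the transverse orientations of both foliations. So we obtain the

\begin{cor*}
Let $\phi^t$ be a pseudo-Anosov flow on a closed $3$-manifold, at least one of whose two invariant foliations is transversely orientable. Then freely homotopic periodic orbits of $\phi^t$ are ambient isotopic.
\end{cor*}

It is natural to hope that the remaining hypothesis can be removed as well. It cannot, and for the flows considered in \cite{BF} it is necessary as well as sufficient.

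\begin{thmintro}\label{thm:B}
Let $\phi^t$ be a skewed $\R$-covered Anosov flow on a closed $3$-manifold $M$, whose stable foliation is not transversely orientable.
\begin{enumerate}
\item There are two distinct periodic orbits which are freely homotopic for suitable orientations, but are not isotopic for any orientations.
\item If $M$ is hyperbolic, every periodic orbit is isotopic to only finitely many others. Moreover, if the stable leaf of a periodic orbit $\alpha$ is an annulus, then the orbits freely homotopic to $\alpha$, all oriented by the flow, represent infinitely many knot types.
\end{enumerate}
\end{thmintro}

Flows as in (2) exist (Remark \ref{rem:examples}). Compare the transversely orientable case on a hyperbolic manifold, where every isotopy class of periodic orbits is infinite \cite{BF}. Orientability of the foliations also plays a role in the recent work of Fenley, Pinsky and Shannon \cite{FPS} on complements of periodic orbits.

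The geodesic flow of a non-orientable hyperbolic surface gives a picture of the obstruction. The two orbits over a two-sided closed geodesic are homotopic: turn the tangent vectors through an angle $\pi$ towards a chosen side. At a double point which cuts the geodesic into one-sided loops, the two vectors turn in opposite directions and collide.

\medskip
To prove Theorem \ref{thm:A} we use the immersed Birkhoff annulus that Barbot \cite{Ba2} associates to a periodic lozenge. We first push its sheets along the flow, to remove the double curves coming from translates of the lozenge that cross it from side to side. We then sweep the annulus out by circles which pass through the remaining double points at different times on the two sheets. The first step is in the spirit of the construction of embedded annuli from simple lozenges in \cite{Ba2,BaF}. The idea of the second step is taken from \cite{BF}. We carry out both steps by summing over a partially ordered set of lozenges, which needs neither a universal circle nor general position. The obstruction is a linking number between two lifts of the knot, of the kind studied by Kirk and Livingston \cite{KL} and by Schneiderman \cite{Sc}. What has to be shown is that the contribution of a clasp cannot be cancelled elsewhere in the chain.

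\section{Background}

\subsection{Pseudo-Anosov flows and their orbit spaces}
Throughout, $M$ is a closed connected $3$-manifold, $\Gamma=\pi_1(M)$, and $\phi^t$ is a pseudo-Anosov flow on $M$, possibly without singular orbits. Let $\orb$ be the space of orbits of the lifted flow $\wt\phi^t$ on the universal cover $\M$, and let $P\colon\M\to\orb$ be the projection. For $x\in\orb$ we write $\wt x=P^{-1}(x)$. The stable and unstable foliations $\fs$ and $\fu$ induce singular foliations of $\orb$, denoted by the same symbols. We use the following standard facts \cite{Ba1,Fe94,FM,BM}.

\begin{enumerate}[(P1)]
\item The space $\orb$ is a plane, and $\M$ can be identified with $\orb\times\R$ so that the flow acts by translation on the second factor. In particular $\Gamma$ is torsion-free.
\item Every leaf in $\orb$ is a properly embedded line or $p$-prong. A stable leaf and an unstable leaf meet at most once.
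\item A point $x\in\orb$ is a lift of a periodic orbit if and only if its stabilizer is non-trivial. The stabilizer is then infinite cyclic, and we call $x$ \emph{periodic}. Singular points are periodic. A leaf contains at most one periodic point, and a non-trivial element preserving a leaf fixes a point of it. If $\gamma\in\Gamma$ translates $\wt x$ forward, then $\gamma$ contracts $\fu(x)$ and $\gamma^{-1}$ contracts $\fs(x)$ towards $x$.
\end{enumerate}

We call the second coordinate in (P1) the \emph{height}. Differences of heights along an orbit are $\Gamma$-invariant. The \emph{quadrants} of a periodic point $x$ are the components of $\orb\setminus(\fs(x)\cup\fu(x))$. Each is bounded by $x$, a stable half-leaf and an unstable half-leaf. An element that fixes $x$ and preserves one quadrant preserves all of them.

\subsection{Lozenges}
A \emph{lozenge} is an open set $L\subset\orb$ whose closure has coordinates
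\[
 (u,v)\in[0,\infty]^2\setminus\{(0,\infty),(\infty,0)\},\qquad L=(0,\infty)^2,
\]
in which the segments $u=\mathrm{const}$ are stable, the segments $v=\mathrm{const}$ are unstable, and the four boundary segments are entire half-leaves of the points $x=(0,0)$ and $y=(\infty,\infty)$. These half-leaves are the \emph{sides} of $L$, and $x,y$ are its \emph{corners}. We call $L$ \emph{periodic} if a corner is periodic. The quadrant $Q(L,x)$ of $x$ that contains $L$ determines $L$. Put
\[
 \lambda^s(u,v)=(2^{-s}u,\,2^sv).
\]

\begin{lem}\label{lem:stab}
Let $L$ be a periodic lozenge with corners $x$ and $y$. The stabilizer of $L$ is the infinite cyclic group of elements fixing $x$ and its quadrants, and likewise for $y$. It acts freely on $L$. The stable leaf of either corner is disjoint from the unstable leaf of the other. If $g$ is the generator of the stabilizer which translates $\wt x$ forward, then $g$ translates $\wt y$ backward, and the coordinates can be chosen so that $g=\lambda^1$.
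\end{lem}

\begin{proof}
Say $x$ is periodic. The elements fixing both $x$ and $L$ are those fixing $x$ and its quadrants. They form an infinite cyclic group $\cyc g$, which also fixes $y$. The statements about $g$ follow from (P3), and $\lambda^1$ acts freely on $L$. A point of $\fs(x)\cap\fu(y)$ or of $\fu(x)\cap\fs(y)$ would be fixed by $g$, so it would equal both $x$ and $y$. Finally, an element preserving $L$ and exchanging its corners would reverse both coordinates, and so would fix a point of $L$. Its square would be a non-trivial element of $\cyc g$ fixing that point.
\end{proof}

A \emph{chain} from $x_0$ to $x_n$ is a sequence of lozenges $L_1,\dots,L_n$, with $n\ge0$, such that $L_j$ has corners $x_{j-1},x_j$ and $L_j\ne L_{j+1}$. If $x_0$ is periodic, all the $L_j$ have the same stabilizer, by Lemma \ref{lem:stab}. Their quadrants are nested:
\begin{equation}\label{eq:nested}
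 \overline{Q(L_{j+1},x_j)}\ \subset\ \orb\setminus Q(L_j,x_j)\ \subset\ Q(L_j,x_{j-1}).
\end{equation}
The first inclusion holds because $L_j$ and $L_{j+1}$ lie in different quadrants of $x_j$. The second holds because the boundaries of $Q(L_j,x_j)$ and $Q(L_j,x_{j-1})$ are disjoint lines, each lying in the other quadrant.

\begin{thm}[Fenley \cite{Fe95,Fe99}]\label{thm:chain}
If a non-trivial element $g\in\Gamma$ fixes two points of $\orb$, then they are joined by a unique chain of lozenges, and $g$ preserves each lozenge of the chain.
\end{thm}

\subsection{Skewed $\R$-covered Anosov flows}\label{sec:skew}
This subsection and the next are needed only for Theorem \ref{thm:B}. An Anosov flow is \emph{skewed $\R$-covered} if the space $\leafs$ of stable leaves of $\orb$ is a line and the flow is not orbit equivalent to a suspension. Let $\Gamma_0\subset\Gamma$ be the subgroup preserving the orientation of $\leafs$. It has index two exactly when $\fs$ is not transversely orientable. The lifted flow on $\widehat M=\M/\Gamma_0$ is transitive \cite{Ba1}.

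By \cite{Ba1,Fe94} (see also \cite{Th,BM}), we can identify $\leafs$ with $\R$ and $\orb$ with the strip $\{(a,b): a<b<a+1\}$, so that the following holds. Stable leaves are given by $a=\mathrm{const}$ and unstable leaves by $b=\mathrm{const}$. The action of $\Gamma_0$ on $\R$ commutes with $a\mapsto a+1$, and its action on $\orb$ is the diagonal one. Hence $\Gamma_0$ commutes with
\[
 \eta(a,b)=(b,a+1),
\]
a homeomorphism which exchanges the two foliations. For $x=(a,b)$, the set $L(x)={]a,b[}\times{]b,a+1[}$ is a lozenge with corners $x$ and $\eta x$. The only lozenges with corner $x$ are $L(x)$, to the upper right of $x$, and $L(\eta^{-1}x)$, to the lower left. An element $h\notin\Gamma_0$ must therefore reverse both coordinates, and
\begin{equation}\label{eq:reverse}
 h\,L(x)=L(\eta^{-1}hx),\qquad h\eta=\eta^{-1}h .
\end{equation}

\subsection{The universal circle}
The group $\Gamma_0$ acts on $\univ=\R/\Z$, the universal circle of the stable foliation. We draw laminations of this circle as geodesic laminations of a disc.

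\begin{thm}[Thurston \cite{Th}, Calegari \cite{Ca}, Fenley \cite{Fe02,Fe13}]\label{thm:lam}
Suppose that $\phi^t$ is skewed $\R$-covered and $M$ is hyperbolic. There are two $\Gamma_0$-invariant laminations $\Lambda^\pm$ of $\univ$ with the following properties.
\begin{enumerate}[(a)]
\item Their complementary regions are finite-sided ideal polygons, and the $\Gamma_0$-orbit of any leaf is dense in its lamination.
\item A non-trivial element of $\Gamma_0$ preserving a leaf or a complementary region has no fixed point in $\leafs$.
\item Some element of $\Gamma_0$ has exactly four fixed points in $\univ$. Two are attracting and are the ends of a leaf of $\Lambda^+$. The other two are repelling and are the ends of a leaf of $\Lambda^-$.
\end{enumerate}
\end{thm}

These laminations record the ideal points of the leaves of the regulating pseudo-Anosov flow $\psi^t$ on $\widehat M$. The density in (a) reflects the transitivity of $\psi^t$ \cite{Mo}. An element as in (b) preserves an orbit of $\wt\psi^t$, and such an orbit crosses each leaf of $\leafs$ exactly once. In (c) one takes a power of the deck transformation of a regular periodic orbit of $\psi^t$.

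\section{Periodic lozenges and Birkhoff annuli}

\subsection{How lozenges intersect}
The next lemma is probably known to experts; arguments of this kind appear in \cite{Ba2,BM}.

\begin{lem}\label{lem:inter}
Let $L\ne L'$ be periodic lozenges that intersect. Then $R=L\cap L'$ is an open rectangle with compact closure, and exactly one of the following holds.
\begin{enumerate}[(a)]
\item The two stable edges of $R$ lie in sides of one lozenge, and the two unstable edges lie in sides of the other. Neither lozenge contains a corner of the other.
\item Two opposite vertices of $R$ are a corner of $L$ lying in $L'$ and a corner of $L'$ lying in $L$.
\end{enumerate}
\end{lem}

\begin{proof}
No leaf contains both a side of $L$ and a side of $L'$. Otherwise, by (P3), the lozenges would share a corner, so they would lie in different quadrants of it and be disjoint.

Pick $p\in R$. Let $I,I'$ be the intersections of $\fu(p)$ with $L,L'$, and let $J,J'$ be those of $\fs(p)$. Their closures are compact arcs without singular points. By (P2), $R$ consists of the points whose stable leaf meets $I\cap I'$ and whose unstable leaf meets $J\cap J'$. So $R$ is a product of intervals in the coordinates of either lozenge. Each of the four leaves bounding $R$ contains a side of exactly one of the lozenges, to which we say it belongs, and it crosses the other lozenge.

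Suppose that a stable and an unstable bounding leaf both belong to $L'$. They both cross $L$, so they meet in $L$. By Lemma \ref{lem:stab} they are the two leaves of a single corner of $L'$. It follows that at most two bounding leaves belong to $L'$, and the same is true for $L$. So exactly two belong to each. We get (a) if these pairs are opposite and (b) if they are adjacent. In both cases the four vertices of $R$ are points of $\orb$.
\end{proof}

In case (a) we write $L'<L$ if the stable edges of $R$ lie in sides of $L$. In the notation of the proof, this means $\overline I\subset I'$ and $\overline{J'}\subset J$. Hence \emph{the relation $<$ is transitive among the lozenges containing a given point.} We also record a consequence of the lemma:
\begin{equation}\label{eq:corner}
\begin{minipage}{0.85\textwidth}
\emph{If a periodic point $p$ lies in a periodic lozenge $L$, then every lozenge with corner $p$ contains a corner of $L$. So it lies in one of the two opposite quadrants of $p$ that contain the corners of $L$.}
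\end{minipage}
\end{equation}

\begin{defin}
An element $h\in\Gamma$ \emph{clasps} the periodic lozenge $L$ at its corner $x$ if $hx\in L$ and $x\in hL$.
\end{defin}

In that case $L\cap hL$ is a rectangle with opposite vertices $x$ and $hx$. Being clasped by some element is a $\Gamma$-invariant property of lozenges.

\subsection{Birkhoff bands}\label{sec:band}
Let $L,x,y,g$ be as in Lemma \ref{lem:stab}. A \emph{band} over $L$ is a continuous map $B\colon\R\times[0,\infty]\to\M$ such that
\[
 B(s+1,r)=gB(s,r),\qquad P\circ B(s,r)=\lambda^s(r,r),
\]
and such that $B(\cdot,0)$ and $B(\cdot,\infty)$ are homeomorphisms onto $\wt x$ and $\wt y$. Its projection to $M$ is the Birkhoff annulus of \cite{Ba2}. Bands exist, with any prescribed equivariant parametrizations of $\wt x$ and $\wt y$. Indeed, the pullback of $P$ descends to a principal $\R$-bundle over the compact annulus $\R/\Z\times[0,\infty]$, and a section over the boundary extends.

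Fix a band. Its interior is the graph of a height function $\theta_L\colon L\to\R$. To each translate $L'=hL$ we attach the corners $x'=hx$ and $y'=hy$, the image under $h$ of the band, and the height function $\theta_{L'}$ of that image. By Lemma \ref{lem:stab}, these depend only on $L'$.

\begin{lem}\label{lem:band}
\begin{enumerate}[(a)]
\item For each $T\in\R$, there are only finitely many translates $L'$, modulo $\cyc g$, whose band meets the image under $\wt\phi^T$ of the band of $L$.
\item The function $\theta_L$ tends to $+\infty$ at each point of a stable side of $L$, and to $-\infty$ at each point of an unstable side (corners excluded).
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because the band is the $\cyc g$-orbit of a compact set and $\Gamma$ acts properly on $\M$.

For (b), exchanging the corners or reversing time reduces us to a sequence $p_k=(u_k,v_k)\in L$ converging to $(0,v_0)$, with $0<v_0<\infty$. Write $g(p,z)=(gp,z+c(p))$ on $\orb\times\R$. The function $c$ is continuous, $c(x)>0$, and $\theta_L(gp)=\theta_L(p)+c(p)$. Write $p_k=g^{n_k}q_k$, where $q_k=\lambda^{s_k}(r_k,r_k)$ and $0\le s_k<1$. Then $r_k\to0$ and $n_k\to+\infty$. The numbers $\theta_L(q_k)$ are bounded, by continuity of $B$, and
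\[
 \theta_L(p_k)=\theta_L(q_k)+\sum_{j=1}^{n_k}c(g^{-j}p_k).
\]
For $1\le j\le n_k$, the point $g^{-j}p_k$ has first coordinate at most $r_k$ and second coordinate $2^{-j}v_k$. So for large $k$ the terms of the sum are uniformly bounded, and all but a bounded number of them exceed $c(x)/2$. Hence $\theta_L(p_k)\to+\infty$.
\end{proof}

\subsection{Pushing a periodic orbit off itself}\label{sec:push}
An orbit in the middle of a chain may rotate or reflect its quadrants. To pass such an orbit we use a cable of it.

Let $x$ be a lift of a periodic orbit $\alpha$, and let $\gamma$ be the generator of its stabilizer that translates $\wt x$ forward. Let $m$ be the order of the permutation of the quadrants by $\gamma$. By (P3), we can parametrize the half-leaves of $x$ by $(0,\infty)$ so that $\gamma$ multiplies the unstable parameters by $2^{-1/m}$ and the stable ones by $2^{1/m}$. This gives product coordinates $(u,v)$ near $x$ in each closed quadrant. They extend to all $\cyc\gamma$-translates of this neighborhood, and to every lozenge with corner $x$. Let $\Delta$ be the disc where $u,v<\eps$. We have $\gamma=\rho\circ\lambda^{1/m}$, where $\rho$ is a rotation or reflection of order $m$ preserving $u$ and $v$. The group $\cyc\rho$ permutes the quadrants freely.

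Take a local section of the flow through a point of $\wt x$, and interpolate in time between its successive images under $\gamma$. This gives a function $\tau$ near $\wt x$, increasing along orbits, with $\tau\circ\gamma=\tau+1/m$. Denote by $(w,\tau)$ the point of the orbit $\lambda^\tau w$ at which this function takes the value $\tau$. For small $\eps$ we obtain a neighborhood $W_x=\Delta\times\R$ of $\wt x$ on which
\[
 \gamma(w,\tau)=(\rho w,\tau+1/m),
\]
and whose quotient by $\cyc\gamma$ embeds in $M$.

Let $k_w\subset M$ be the image of $\{w\}\times\R$. The points $w\in\Delta$ with trivial stabilizer in $\cyc\rho$ project to a connected surface in $\Delta/\cyc\rho$. Over this surface the circles $k_w$, oriented by $\tau$, form a circle bundle. They are therefore all ambient isotopic. We denote their knot type by $\alpha^\sharp$. \emph{If $m=1$, then $\alpha^\sharp$ is the knot type of $\alpha=k_x$.}

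\begin{lem}\label{lem:push}
Let $L$ be a lozenge with corner $x$, and let $g$ generate its stabilizer. Let $K\subset W_x$ be a $g$-invariant line which $P$ maps homeomorphically onto the graph in $L$ of a decreasing homeomorphism of $(0,\infty)$. Then the image of $K$ in $M$ is a knot ambient isotopic to $\alpha^\sharp$, both being oriented by $g$.
\end{lem}

\begin{proof}
The hypothesis does not depend on the product coordinates chosen on $L$, so we use those above. We may assume $g=\gamma^m$. The part of $W_x$ over $L$ is $(0,\eps)^2\times\R$, and its quotient by $\cyc g$ embeds in $M$. On it, replace $\tau$ by the coordinate
\[
 s=\tfrac12\log_2(v/u)=\tau+\tfrac12\log_2(w_2/w_1),\qquad\text{where }(u,v)=\lambda^\tau(w_1,w_2).
\]
Since $v/u$ is strictly monotone along $K$, the line $K$ is the graph of a continuous $1$-periodic function $s\mapsto w(s)\in(0,\eps)^2$. A compactly supported isotopy of the solid torus $(0,\eps)^2\times\R/\Z$ takes this graph to that of a constant function, which is one of the circles $k_w$.
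\end{proof}

\section{Isotopy classes of periodic orbits: Proof of Theorem \ref{thm:A}}

\subsection{Crossing a lozenge that is not clasped}

\begin{prop}\label{prop:isotopy}
Let $L$ be a periodic lozenge that is not clasped. Let its corners $x,y$ be lifts of the orbits $\alpha,\beta$, and let $g$ generate its stabilizer. Then $\alpha^\sharp$ and $\beta^\sharp$, both oriented by $g$, are ambient isotopic.
\end{prop}

\begin{proof}
We take $g=\lambda^1$ and use the notation of Section \ref{sec:band}. In this proof, all lozenges are translates of $L$. Objects attached to $L$ will be $g$-invariant, and are transported to the other translates by $\Gamma$.

Write $L\prec L'$ if $x'\in L$ and $y\in L'$, and extend this relation equivariantly. In terms of the leaves through a common point $p$, it means the following. The coordinates of $L$ and $L'$ orient each of these two leaves in the same way, and on each leaf both endpoints of the segment in $L'$ are ahead of the corresponding endpoints of the segment in $L$. So $\prec$ is transitive among the lozenges containing $p$. Since $L$ is not clasped, Lemma \ref{lem:inter} shows that \emph{any two distinct intersecting translates are comparable for $\prec$ or for $<$.} We treat the two relations in turn.

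\begin{claim}\label{claim:F}
There is a continuous $g$-invariant function $F_L\colon L\to(0,\infty)$ with the following properties. It is strictly increasing in $u$ and in $v$. It satisfies $F_L\ge uv$, with equality when $uv$ is small. If $L\prec L'$, then $F_L>F_{L'}$ on $L\cap L'$.
\end{claim}

\begin{proof}
Let $f_L=uv$, which is $g$-invariant, and put
\[
 F_L(p)=f_L(p)+\sum_{L'\succ L,\ p\in L'}f_{L'}(p).
\]
Suppose that $L\prec L'$, and write $x'=(a,b)$ in the coordinates of $L$. Then $L\cap L'=\{u>a,\ v>b\}$. On this set, $f_{L'}$ is the product of an increasing function of $u$ vanishing at $a$ and an increasing function of $v$ vanishing at $b$. So its extension by zero to $L$ is continuous and non-decreasing in each variable.

The orbit $\wt{x'}$ meets the band of $L$. By Lemma \ref{lem:band}(a), there are thus finitely many such $L'$ modulo $\cyc g$. The sets $g^nL'\cap L=\{u>2^{-n}a,\ v>2^nb\}$ form a locally finite family in $L$, contained in $\{uv>ab\}$. This proves all the properties except the last. For that one, transitivity shows that every term of $F_{L'}(p)$ occurs in $F_L(p)$. Hence $F_L(p)\ge f_L(p)+F_{L'}(p)$.
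\end{proof}

\begin{claim}\label{claim:sigma}
There is a continuous function $\sigma_L\colon L\to\R$ with $g$-invariant graph, which equals $\theta_L$ when $uv$ is small or large, and such that $\sigma_{L'}<\sigma_L$ on $L\cap L'$ whenever $L'<L$.
\end{claim}

\begin{proof}
Let $L'<L$. Every boundary point of the rectangle $L\cap L'$ lies on a stable side of $L$ or on an unstable side of $L'$. It lies on no unstable side of $L$ and on no stable side of $L'$. By Lemma \ref{lem:band}(b), $\theta_{L'}-\theta_L$ tends to $-\infty$ along the whole boundary. Therefore, for every $T$, the set
\[
 C_T(L')=\{p\in L\cap L' : \theta_{L'}(p)\ge\theta_L(p)-T\}
\]
is compact. If it is not empty, then equality holds at some point, since the rectangle is connected. By Lemma \ref{lem:band}(a), this happens for only finitely many $L'$ modulo $\cyc g$. Thus, for fixed $T$, the sets $C_T(L')$ form a locally finite family in $L$, and $uv$ is bounded away from $0$ and $\infty$ on their union.

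For $p\in L$ and $z\in\R$, put
\[
 \Sigma_L(p,z)=\sum_{L'\le L,\ p\in L'}\max\bigl(\theta_{L'}(p)-z,\,0\bigr),
\]
where the term $L'=L$ is included. Each term, extended by zero, is continuous on $L\times\R$, and the sum is locally finite. So $\Sigma_L$ is continuous. It is non-increasing in $z$, and strictly decreasing for $z\le\theta_L(p)$. It involves only differences of heights, so it is a $g$-invariant function on $P^{-1}(L)$.

The function $\Sigma_L(p,\theta_L(p))$ is $g$-invariant and vanishes outside the sets $C_0(L')$, so it is bounded. Choose $D$ larger than its supremum. Since $\Sigma_L(p,\theta_L(p)-D)\ge D$, there is a unique number $z_L(p)$ with
\[
 \Sigma_L(p,z_L(p))=D .
\]
It depends continuously on $p$ and satisfies $\theta_L(p)-D\le z_L(p)<\theta_L(p)$. Outside the sets $C_D(L')$ it equals $\theta_L(p)-D$.

Now let $L'<L$ and $p\in L\cap L'$. By transitivity, every term of $\Sigma_{L'}(p,\cdot)$ occurs in $\Sigma_L(p,\cdot)$, and the latter also contains the term of $L$. So
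\[
 \Sigma_{L'}(p,z_L(p))\le D-\bigl(\theta_L(p)-z_L(p)\bigr)<D .
\]
Hence $z_{L'}(p)<z_L(p)$, and we can take $\sigma_L=z_L+D$.
\end{proof}

We now construct the isotopy. For each $s$, the map $r\mapsto F_L(\lambda^s(r,r))$ is an increasing homeomorphism of $(0,\infty)$. So the level set $c_t=\{F_L=t\}$ is a curve
\[
 c_t(s)=\lambda^s(r_t(s),r_t(s)),
\]
where $r_t(s)$ is continuous in $(s,t)$ and $1$-periodic in $s$. Moreover $r_t$ tends uniformly to $0$ as $t\to0$, and to $\infty$ as $t\to\infty$. Since $F_L$ is strictly increasing in both variables, $c_t$ is the graph of a decreasing homeomorphism. Let $K_t\subset\M$ be the graph of $\sigma_L$ over $c_t$. It is a $g$-invariant line.

Suppose that $K_t$ meets $hK_t$ with $h\notin\cyc g$. Then $L'=hL$ is different from $L$, and at some point of $L\cap L'$ we have both $F_L=F_{L'}$ and $\sigma_L=\sigma_{L'}$. Claim \ref{claim:F} shows that $L$ and $L'$ are not comparable for $\prec$. Claim \ref{claim:sigma} shows that they are not comparable for $<$. This is a contradiction. So $K_t/\cyc g$ embeds in $M$ as a knot $\kappa_t$.

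The map $(s,t,z)\mapsto\bigl(c_t(s),\,\sigma_L(c_t(s))+z\bigr)$ is a homeomorphism from $\R\times(0,\infty)\times\R$ onto $P^{-1}(L)$. It descends to a local homeomorphism $\R/\Z\times(0,\infty)\times\R\to M$, which is injective on each circle $\R/\Z\times\{(t,0)\}$. It is therefore injective on the product of $\R/\Z$ with a small disc around $(t,0)$. An isotopy supported in this solid torus moves $\kappa_t$ to any nearby $\kappa_{t'}$. Hence all the $\kappa_t$ are ambient isotopic.

For $t$ small or large, $K_t$ is the curve $s\mapsto B(s,r_t(s))$. So it lies in $W_x$ for small $t$, and in $W_y$ for large $t$. By Lemma \ref{lem:push}, the knots $\kappa_t$ represent both $\alpha^\sharp$ and $\beta^\sharp$.
\end{proof}

\subsection{A clasp forces a crossing}

\begin{prop}\label{prop:obstruction}
Let $L_1,\dots,L_n$ be a chain of periodic lozenges from $x_0$ to $x_n$, and let $g$ generate their stabilizer. Let $A\colon\R\times[0,1]\to\M$ be a continuous map with $A(s+1,t)=gA(s,t)$, such that $A(\cdot,0)$ and $A(\cdot,1)$ are homeomorphisms onto $\wt x_0$ and $\wt x_n$. If $h$ clasps one of the $L_i$, then $A(s,t)=hA(s',t)$ for some $s,s',t$.
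\end{prop}

\begin{proof}
Reversing the chain and the parameter $t$ if necessary, we may assume that $h$ clasps $L=L_i$ at $x=x_{i-1}$. Put $y=x_i$. We first show that the rest of the chain does not meet its image under $h$ lozenge by lozenge.

\begin{claim}\label{claim:disjoint}
We have $y\notin h\overline L$, and $\overline{L_j}\cap h\overline{L_j}=\emptyset$ for all $j\ne i$.
\end{claim}

\begin{proof}
Let $E=\orb\setminus Q(L,y)$ and $Q'=Q(hL,hx)$. Thus $Q'$ is the quadrant of $hx$ that contains $x$, and $y$ is in the opposite quadrant. The boundary of $Q'$ consists of the two half-leaves that start at $hx\in L$ and run towards the sides of $L$ at $x$. The unstable one misses $\fu(y)$. It also misses $\fs(y)$, by (P2), because the other unstable half-leaf of $hx$ meets $\fs(y)$. The same reasoning applies to the stable one. So $\partial Q'$ is disjoint from $\partial E$, and hence from $E$. As $E$ is connected and contains $y$, we get $E\cap\overline{Q'}=\emptyset$. In particular $y\notin h\overline L$. For $j>i$, the inclusions \eqref{eq:nested} give $\overline{L_j}\subset E$ and $h\overline{L_j}\subset hE\subset Q'$, so these sets are disjoint.

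Now let $j<i$. Since $x\in hL$, the point $x$ is regular, and by \eqref{eq:corner} the quadrant $Q''=Q(L_{i-1},x)$ is opposite to $Q(L,x)$. So $Q''$ lies on the side of the line $\fs(x)$ that does not contain $hx$. Its image $hQ''$ is opposite to $Q'$, so it lies on the side of $\fs(hx)$ that does not contain $x$. These two half-planes have disjoint closures. Finally, \eqref{eq:nested} applied to the reversed chain gives $\overline{L_j}\subset\overline{Q''}$.
\end{proof}

The element $hgh^{-1}$ fixes the point $hx\in L$, and $\cyc g$ acts freely on $L$. Therefore
\begin{equation}\label{eq:malnormal}
 h\cyc gh^{-1}\cap\cyc g=\{1\}.
\end{equation}
In particular $hx_j\ne x_j$ for every $j$, since the stabilizer of $x_j$ is abelian and contains $g$.

For a compact space $Z$, call a continuous map $X\colon\R\times Z\to\M$ \emph{equivariant} if $X(s+1,\zeta)=gX(s,\zeta)$. For such a map, the solutions of $X(s,\zeta)=hX(s',\zeta')$ have bounded $(s,s')$. Indeed, only finitely many elements of $\Gamma$ move the compact set $X([0,1]\times Z)$ so that it meets itself, and by \eqref{eq:malnormal} the elements $g^{-a}hg^b$, $(a,b)\in\Z^2$, are distinct.

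Identify $\M=\orb\times\R$ with $\R^2\times\R$. Let $X\colon\R\times[0,1]\to\M$ be an equivariant map whose two boundary lines lie in orbits $\wt x_j$ and $\wt x_k$. The map
\[
 \R^2\times[0,1]\to\R^3,\qquad (s,s',t)\mapsto X(s,t)-hX(s',t),
\]
has a compact set of zeros, none with $t\in\{0,1\}$. Let $\ell(X)$ be its Brouwer degree at $0$ on a large box. By the boundedness just noted, $\ell(X)$ is invariant under equivariant homotopies fixing the boundary. It is additive under concatenation. It suffices to prove that $\ell(A)\ne0$.

Choose bands $B_1,\dots,B_n$ over $L_1,\dots,L_n$, reparametrized as equivariant maps on $\R\times[0,1]$. We choose their boundary values so that they can be concatenated to a map with the same boundary values as $A$. Since $\M$ is contractible, $A$ is equivariantly homotopic to this concatenation relative to the boundary. By Claim \ref{claim:disjoint}, $\ell(B_j)=0$ for $j\ne i$. Hence $\ell(A)=\ell(B_i)$.

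To compute this number, consider
\[
 \Phi(s,s',t,t')=B_i(s,t)-hB_i(s',t').
\]
Then $\ell(B_i)$ is the degree of $\Phi$ as $(t,t')$ runs along the diagonal of $[0,1]^2$. Deform the diagonal, with fixed ends, to the path that goes from $(0,0)$ to $(1,0)$ and then to $(1,1)$. On the second leg there are no zeros, because $y\notin h\overline L$. On the first leg we have the map
\[
 (s,s',t)\mapsto B_i(s,t)-hB_i(s',0).
\]
Now $P\circ B_i$ is a homeomorphism from $\R\times(0,1)$ onto $L$, which contains $hx$, and $hB_i(\cdot,0)$ is a homeomorphism onto the orbit $h\wt x$. So this map has exactly one zero, and is injective near it. Its degree is $\pm1$. Hence $\ell(A)=\pm1$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Clearly (i) implies (ii).

Assume (ii), and lift the isotopy to a map $A\colon\R\times[0,1]\to\M$ with $A(s+1,t)=gA(s,t)$. Its ends are coherent lifts $x,y$ of $\alpha,\beta$, and $g$ generates the stabilizer of each. By Theorem \ref{thm:chain}, they are joined by a chain of $g$-invariant lozenges, and $g$ must generate the stabilizer of these lozenges. Suppose that one of them is clasped by $h$. Then $h\notin\cyc g$, and Proposition \ref{prop:obstruction} gives $A(s,t)=hA(s',t)$ for some $s,s',t$. The curve at time $t$ is embedded in $M$, so $s-s'\in\Z$ and $h=g^{s-s'}$. This contradiction proves (iii).

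Assume (iii). Let $x_0,\dots,x_n$ be the corners of the chain, let $\alpha=\alpha_0,\dots,\alpha_n=\beta$ be the corresponding orbits, and let $g$ be the deck transformation common to $x_0$ and $x_n$. We may assume $n\ge1$. By Theorem \ref{thm:chain}, $g$ preserves every lozenge of the chain. So it preserves the quadrants of $x_0$ and $x_n$, and therefore $\alpha^\sharp$ and $\beta^\sharp$ are the knot types of $\alpha$ and $\beta$. By Proposition \ref{prop:isotopy}, the knots $\alpha_0^\sharp,\dots,\alpha_n^\sharp$, oriented by $g$, are all ambient isotopic. This is (i).
\end{proof}

\begin{proof}[Proof of the Corollary]
Suppose that $h$ clasps $L$ at $x=(0,0)$. The rectangle $L\cap hL$ has $x$ and $hx$ as opposite vertices. On it, the functions $u$ and $u\circ h^{-1}$ increase in opposite directions, and so do $v$ and $v\circ h^{-1}$. Hence neither foliation has a $\Gamma$-invariant transverse orientation. Under the hypothesis of the Corollary there are thus no clasped lozenges, and Theorem \ref{thm:A} applies to any pair of coherent lifts.
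\end{proof}

\begin{rem}
The proof also covers orbits which are homotopic only up to powers. If non-zero powers of $\alpha$ and $\beta$ are freely homotopic, then they have lifts joined by a chain, by Theorem \ref{thm:chain}. If no lozenge of this chain is clasped, then the cables $\alpha^\sharp$ and $\beta^\sharp$ are ambient isotopic.
\end{rem}

\section{Skewed flows with non-orientable foliations: Proof of Theorem \ref{thm:B}}

In this section $\phi^t$ is skewed $\R$-covered and $\Gamma_0\ne\Gamma$, in the notation of Section \ref{sec:skew}. For a periodic point $x$, put $x_i=\eta^ix$ and $L_i=L(x_i)$ for $i\in\Z$. Every chain starting at $x$ consists of consecutive lozenges of this family.

\begin{lem}\label{lem:skewclasp}
If $h\notin\Gamma_0$ and $hx\in L_j$, then $h$ clasps $L_{\lfloor j/2\rfloor}$.
\end{lem}

\begin{proof}
By \eqref{eq:reverse}, $hx_i=\eta^{-i}hx\in L_{j-i}$ for all $i$. If $j=2i$, then $hx_i\in L_i$, and $hL_i$ is the lozenge to the lower left of $hx_i$. By \eqref{eq:corner} it contains a corner of $L_i$, which must be $x_i$. If $j=2i+1$, then $hx_{i+1}\in L_i$, and $hL_i$ is the lozenge to the upper right of $hx_{i+1}$. So it contains $x_{i+1}$.
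\end{proof}

\subsection{Homotopic orbits that are not isotopic}

\begin{proof}[Proof of Theorem \ref{thm:B}(1)]
Fix $h\notin\Gamma_0$. It reverses $\leafs$, so it preserves a stable leaf and fixes a point $o\in\orb$. The open sets
\[
 U^+=\{p: hp\in L(p)\},\qquad U^-=\{p: hp\in L(\eta^{-1}p)\}
\]
are not empty. They contain the points close to $o$ in its lower left and upper right quadrants respectively. By Lemma \ref{lem:skewclasp}, if $x$ is periodic and $\Gamma_0x$ meets both sets, then both lozenges with corner $x$ are clasped. By Theorem \ref{thm:A}, the orbit corresponding to $x$ is then isotopic to no other periodic orbit. It remains to choose $x$ so that this orbit is homotopic to another one.

The homeomorphisms
\[
 f_1=h,\qquad f_2=\eta^{-1}h\eta,\qquad f_3=\eta
\]
of $\orb$ normalize $\Gamma_0$. So they permute the orbits of the transitive Anosov flow on $\widehat M$, and take periodic orbits to periodic orbits.

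\begin{claim}\label{claim:asym}
There is a periodic point $x$ such that $\Gamma_0x$ meets both $U^+$ and $U^-$, and is not invariant under any $f_l$.
\end{claim}

\begin{proof}
Periodic orbits are dense in $\widehat M$. So we can choose three distinct ones, $\delta_1,\delta_2,\delta_3$, such that $\delta_1$ has a lift in $U^+$, $\delta_2$ has a lift in $U^-$, and $f_l(\delta_i)\ne\delta_j$ for all $l$ and all $i\ne j$. For $i\in\Z/3\Z$, choose an orbit $\zeta_i$ in $\fu(\delta_i)\cap\fs(\delta_{i+1})$. Let $Z$ be the union of these six orbits. By the shadowing lemma, $Z$ is the Hausdorff limit of a sequence of periodic orbits $\alpha_n$ of $\widehat M$. For large $n$, they have lifts in $U^+$ and in $U^-$.

Suppose that some $f_l$ fixes infinitely many $\alpha_n$, and pass to this subsequence. The subset of $\orb$ corresponding to $Z$ consists of the limits of sequences of lifts of the $\alpha_n$. So $f_l$ preserves $Z$, and then it fixes each $\delta_i$. If $l=3$, it exchanges the two foliations, and so sends $\zeta_1$ to an orbit in $\fs(\delta_1)\cap\fu(\delta_2)$. There is no such orbit in $Z$. If $l=1$ or $2$, it preserves each foliation, so it fixes $\zeta_1$. For a lift $p$ of $\zeta_1$, this means that $p$ or $\eta p$ is fixed by an element of $\Gamma\setminus\Gamma_0$. That is impossible, since $p$ is not periodic. So any lift $x$ of $\alpha_n$, with $n$ large, will do.
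\end{proof}

Take $x$ as in the claim, put $y=\eta x$, and let $\alpha,\beta$ be the corresponding orbits in $M$. Since $f_1$ and $f_2$ move $\Gamma_0x$, the stabilizers of $x$ and $y$ are contained in $\Gamma_0$. They are therefore equal, so $\alpha$ and $\beta$ are freely homotopic for suitable orientations. Since $f_3$ moves $\Gamma_0x$, we have $y\notin\Gamma_0x$. By \eqref{eq:reverse}, an element outside $\Gamma_0$ taking $x$ to $y$ would preserve $L(x)$ and exchange its corners, contrary to Lemma \ref{lem:stab}. So $\alpha\ne\beta$, and these orbits are not isotopic.
\end{proof}

\subsection{Action on $\univ$ and finiteness of isotopy classes}
The next proposition refines the argument by which Barthelm\'e and Fenley \cite[Section 6]{BF} produce linked pairs in the universal circle. We need to control where along the chain the linking takes place.

\begin{prop}\label{prop:unbounded}
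Suppose that $M$ is hyperbolic, and let $x,x'$ be periodic points. The set of $j\in\Z$ such that $\Gamma_0x'$ meets $L(\eta^jx)$ is unbounded above and below.
\end{prop}

\begin{proof}
For $p=(a,b)\in\orb$, let $\bar p$ be the geodesic of the disc whose ends are the images of $a$ and $b$ in $\univ$. The formula for $L(x)$ shows that $\bar p$ crosses $\bar x$ if and only if $p\in L(\eta^jx)$ for some $j$. In that case $|j-2a|$ is bounded by a constant depending only on $x$.

The stabilizer of $x$ in $\Gamma_0$ is non-trivial, preserves $\bar x$, and fixes a point of $\leafs$. By Theorem \ref{thm:lam}(b), $\bar x$ is neither a leaf of $\Lambda^\pm$ nor contained in a complementary region. So it crosses a leaf of each lamination. Crossing is an open condition. By Theorem \ref{thm:lam}(a), $\bar x$ therefore crosses a $\Gamma_0$-translate of any given leaf. The same holds for $\bar x'$.

Let $k$ be the element of Theorem \ref{thm:lam}(c), with attracting leaf $\ell^+$ and repelling leaf $\ell^-$. Replacing $x$ and $x'$ by $\Gamma_0$-translates does not change the set under consideration. So we may assume that $\bar x$ crosses $\ell^+$ and $\bar x'$ crosses $\ell^-$. The ends of $\bar x'$ then lie in the basins of the two different attracting points, so $k^n\bar x'\to\ell^+$. Hence $k^nx'\in L(\eta^{j_n}x)$ for all large $n$ and some $j_n$. By Theorem \ref{thm:lam}(b), $k$ has no fixed point in $\leafs=\R$. So the first coordinate of $k^nx'$ tends to $+\infty$ or to $-\infty$, and $j_n$ does the same. Repeating the argument with $k^{-1}$, and with $\ell^+$ and $\ell^-$ exchanged, gives the other direction.
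\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
Let $x$ be a lift of a periodic orbit $\alpha$. Apply Proposition \ref{prop:unbounded} with $x'=hx$, where $h\notin\Gamma_0$. By Lemma \ref{lem:skewclasp}, there are $i_-<0<i_+$ such that $L_{i_-}$ and $L_{i_+}$ are clasped. By Theorem \ref{thm:A}, every periodic orbit isotopic to $\alpha$ has a lift $x_i$ with $i_-<i\le i_+$. So there are finitely many of them.

Now suppose that the stable leaf of $\alpha$ is an annulus, so that the stabilizer $\cyc g$ of $x$ is contained in $\Gamma_0$. Then $\cyc g$ is the stabilizer in $\Gamma_0$ of every $x_i$. An element taking one $x_i$ to another therefore belongs to the normalizer $N$ of $\cyc g$. Since $M$ is closed and hyperbolic, $N$ is infinite cyclic. So each orbit has at most $[N:\cyc g]$ lifts among the $x_i$. An element outside $\Gamma_0$ that fixes $x_i$ sends $x_{i+j}$ to $x_{i-j}$. As $N$ is abelian, such elements exist for at most one $i$. For all other even $i$, the stabilizer of $x_i$ is $\cyc g$, and by Lemma \ref{lem:stab} $g$ translates $\wt x_i$ and $\wt x$ in the same direction. This gives infinitely many periodic orbits freely homotopic to $\alpha$, all oriented by the flow. Each isotopy class contains only finitely many of them.
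\end{proof}

\begin{rem}\label{rem:examples}
Part (1) of Theorem \ref{thm:B} applies to the geodesic flow of any closed non-orientable hyperbolic surface. For part (2), start from the suspension of $-S$, where $S=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and choose an orbit of even period. Its complement is hyperbolic, so a Goodman--Fried surgery of large order on it gives an Anosov flow on a hyperbolic manifold, by Thurston's Dehn filling theorem. This flow is doubly covered by the result of two surgeries of the same sign on the suspension of $S^2$. It is therefore skewed $\R$-covered \cite{Fe94}. The orbit of the origin survives the surgery and its stable leaf is a M\"obius band, so the stable foliation is not transversely orientable.
\end{rem}

\end{document}
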